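\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introequi}{Theorem \ref{thm: equi}}
\newtheorem*{intromain}{Theorem \ref{thm: main}}
\newtheorem*{theoremAS}{Theorem (Ax--Schanuel)}
\theoremstyle{remark}
\newtheorem{notation}{Notation}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\OO}{\mathscr O}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}

\title{Unlikely intersections for almost all abelian varieties with real multiplication over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shankar and Tsimerman predict that over a finite field, an isogeny class in a Shimura variety meets subvarieties as a random set of its size would. We prove this for almost all isogeny classes in a Hilbert modular variety of dimension $g$, in large characteristic: every smooth or mildly singular complete intersection $W$ of codimension $c\leq (g-3)/12$ contains the expected proportion $q^{-c}$ of almost every isogeny class over $\Fq$.

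We also show that on an arbitrary subvariety $V$ of large enough dimension, almost every rational point is isogenous to a point of $W$. When $W$ is a hypersurface, the real field has no intermediate subfields and the characteristic splits completely, it is enough that $\dim V\geq 9$, however large $g$ is.
\end{abstract}

\section{Introduction}

Let $W$ be a proper subvariety of a moduli space of abelian varieties. Can a given abelian variety be moved into $W$ by an isogeny? Chai and Oort \cite{CO} study this for the Torelli locus and for general $W$. It is a problem of \emph{unlikely intersections}, since a point and $W$ are too small to be expected to meet. Over $\overline{\mathbb Q}$, some isogeny classes do avoid $W$ (Tsimerman \cite{Tsi}), and in a suitable sense most of them do (Masser and Zannier \cite{MZ}).

Shankar and Tsimerman \cite{ST} predict the opposite over finite fields. A Shimura variety of dimension $g$ has about $q^g$ points over $\Fq$, which fall into about $q^{g/2}$ isogeny classes. If a class $I$ behaves like a random set and $W$ has codimension $c<g/2$, then we should have
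\begin{equation}\label{eq: heuristic}
|I\cap W|\approx q^{-c}|I|.
\end{equation}
As evidence, they construct one hypersurface in $X(1)^{270}$ that meets every isogeny class. Their proof applies sum-product estimates and depends on the fact that an isogeny class in $X(1)^n$ is a Cartesian product. In $\mathcal A_4$, they treat the non-ordinary classes that contain complete curves.

Asvin G. \cite{Asv} asks more generally when the points of a subvariety $V$ that are isogenous to a point of $W$ are Zariski dense in $V$. In $Y(1)^n$, he proves density for subvarieties of complementary dimension with large enough projections, and for some special pairs of curves. Asvin G., He and Shankar \cite{AHS} treat pairs of curves on Hilbert modular surfaces. These results produce points by intersecting $V$ with one Hecke translate of $W$ at a time, so they do not address a typical point of $V$.

In this paper, we prove \eqref{eq: heuristic} for almost all isogeny classes in a family of \emph{simple} Shimura varieties, where there is no product structure to use. Let $F$ be a totally real field of degree $g\geq 2$ with ring of integers $\OO$. Let $S$ be a Hilbert modular variety for $F$ and $S^*\subset\mathbb P^M$ its minimal compactification (Notation \ref{not: S}). For $x\in S(\Fq)$, let $I(x)\subset S(\Fq)$ be its isogeny class over $\Fq$.

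\begin{definition}
A subscheme $W\subset S_k$ over a field $k$ is a \emph{mild complete intersection} of codimension $c\geq1$ if it is cut out in $S_k$ by $c$ hypersurfaces of $\mathbb P^M$, has pure codimension $c$, and is smooth outside a subset of codimension at least $4c+2$ in $W$.
\end{definition}

Every smooth complete intersection is mild. In the statements below, we fix a bound on the degree of $V$ and of the equations of $W$. The characteristic $p$ of $\Fq$ is large in terms of this bound and $S$, and the implied constants depend only on the same data. Thus we may take $q=p\to\infty$, or fix $p$ and let $q=p^j\to\infty$. We put $\delta=1/(640c+80)$.

\begin{introequi}
Let $W\subset S_{\Fq}$ be a mild complete intersection of codimension $c\leq (g-3)/12$. For all but $O(q^{g-\delta})$ points $x\in S(\Fq)$,
\[|I(x)\cap W|=q^{-c}|I(x)|\,\bigl(1+O(q^{-\delta})\bigr).\]
\end{introequi}

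For large $g$, this covers about one sixth of the predicted range $c<g/2$. It applies to every smooth hypersurface section once $g\geq 15$.

Our main result shows that the points which cannot be moved into $W$ are also rare on every subvariety of large enough dimension. Let $e$ be the largest degree of a proper subfield of $F$, let $f_{\mathfrak p}$ denote residue degrees, and set
\[\sigma(p)=\max\Bigl\{e,\ \sum_{\mathfrak p\mid p}\lfloor f_{\mathfrak p}/2\rfloor\Bigr\}\leq g/2.\]

\begin{intromain}
Let $W\subset S_{\Fq}$ be a mild complete intersection of codimension $c$, and let $V\subset S_{\Fq}$ be any geometrically integral subvariety with
\[\dim V\geq 6c+\sigma(p)+2.\]
Then all but $O(q^{\dim V-\delta})$ points of $V(\Fq)$ are isogenous over $\Fq$ to a point of $W(\Fq)$.
\end{intromain}

If $F$ has no intermediate subfields and $p$ splits completely, then $\sigma(p)=1$. In that case almost every member of \emph{any} nine-dimensional family is isogenous to a point of a given smooth hypersurface section. For large $g$, such a family meets only a vanishing fraction of the isogeny classes. In Section \ref{sec: main}, we deduce the lower bound that the heuristic predicts for the number of isogenous pairs on two mild complete intersections (Corollary \ref{cor: pairs}). We also obtain Zariski dense unlikely intersections of arbitrarily large dimension deficit (Corollary \ref{cor: products}).

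We stop short of the full prediction in three ways: we reach almost every class and not every class, $p$ has to be large, and $W$ has to be a mild complete intersection of small codimension. In particular, we do not settle the case of the Torelli locus, or the question about pairs of curves in \cite{Asv}.

The proof gives each $x\in V(\Fq)$ a little more than $q^c$ rational Hecke neighbours and bounds the variance of the number that lie on $W$. This is modelled on the averaging over shifts of van der Corput and Burgess. It requires counting points on $V\cap T_\lambda W\cap T_{\lambda'}W$ for Hecke operators whose degrees exceed $q^c$, far outside the range of the Lang--Weil estimate. We adapt the Hooley--Katz estimate \cite{HK} to these varieties and bound their Betti numbers using \cite{SFFK}.

The essential input is that these intersections have small singular loci, uniformly in $\lambda$, $\lambda'$ and $p$. This is Theorem \ref{thm: transverse}, a form of Kleiman transversality for Hecke translates in characteristic $p$, which we deduce from the Ax--Schanuel theorem over $\mathbb C$. Describing atypical loci by jets and then applying Ax--Schanuel follows \cite{BKU,BU}. Spreading out such descriptions to large primes appears in \cite{Urb}, and tangencies are treated as unlikely intersections in \cite{UU}.

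\begin{notation}\label{not: S}
Fix a fractional ideal $\mathfrak c$ and an integer $n\geq3$, and let $R_0=\mathbb Z[\zeta_n,1/(2n\operatorname{disc}F)]$. All base rings, including $\Fq$, are $R_0$-algebras. The scheme $S/R_0$ classifies $\mathfrak c$-polarized abelian $g$-folds with $\OO$-action and full level $n$ structure of prescribed Weil pairing, and $A$ is its universal family. It is smooth with geometrically connected fibers, and $S(\mathbb C)=\Gamma\backslash\mathbb H^g$. Its minimal compactification $S^*$ adds finitely many cusps to each fiber and is embedded in $\mathbb P^M$ by a power of the Hodge bundle \cite{Rap,Chai}. The degree of a subvariety is that of its closure in $\mathbb P^M$.
\end{notation}

\begin{notation}
All isogenies are $\OO$-linear. For $x\in S(\Fq)$, Frobenius has characteristic polynomial $X^2-a_xX+q$ over $\OO$. By Tate's theorem, $I(x)=\{y\in S(\Fq):a_y=a_x\}$, so there are $O(q^{g/2})$ classes. Cohomology is taken over an algebraic closure, with coefficients in $\Ql$ for $\ell=2$. We write $b_c(X)$ for the sum of the compactly supported Betti numbers of $X$.
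\end{notation}

\section{Tangencies with Hecke correspondences}\label{sec: tangencies}

In this section, $k=\overline{\mathbb F}_p$ and $m\geq1$.

\begin{definition}
A \emph{correspondence} is a scheme $T$ with finite \'etale maps $\pi_0,\dots,\pi_m:T\to S_k$ and isogenies $\pi_0^*A\to\pi_i^*A$ of degree prime to $p$. Its \emph{degree} is that of $\pi_0$.

At a geometric point of $T$ and a prime $\mathfrak l\nmid p$ of $\OO$, the isogenies realize the $\mathfrak l$-adic Tate modules of the $\pi_i^*A$ as lattices in a single plane over $F_{\mathfrak l}$. For an integer $D\geq1$, we call $T$ \emph{$D$-separated} if at every geometric point and for all $i\neq j$, the $i$-th and $j$-th lattices are not homothetic at some $\mathfrak l\nmid Dp$.
\end{definition}

\begin{theorem}\label{thm: transverse}
Let $R\subset\mathbb C$ be a finitely generated $R_0$-algebra, and let $Y\subset S_R^{m+1}$ be locally closed and smooth over $R$. After inverting a non-zero element of $R$, there is an integer $D$ with the following property. For every map $R\to k=\overline{\mathbb F}_p$ and every $D$-separated correspondence $T$, the locus where $T\to S_k^{m+1}$ meets $Y_k$ non-transversally has dimension at most $\sigma(p)$.
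\end{theorem}

The two terms in $\sigma(p)$ come from Lemmas \ref{lem: monodromy} and \ref{lem: CM}. Let $\mathbf G=\operatorname{Res}_{F/\mathbb Q}\mathrm{PGL}_2$ and $G=\mathbf G(\mathbb C)=\mathrm{PGL}_2(\mathbb C)^g$. For an irreducible subvariety $Z\subset S_{\mathbb C}^{m+1}$, let $\mathbf H\subset\mathbf G^{m+1}$ be the connected algebraic monodromy group of its smooth locus. By theorems of Deligne and Andr\'e, $\mathbf H$ is a semisimple $\mathbb Q$-group. Moreover, a lift of $Z$ to $(\mathbb H^g)^{m+1}$ lies in a single orbit of $\mathbf H(\mathbb R)^+$, which is a holomorphically embedded copy of the symmetric space of $\mathbf H$ \cite[\S3]{Moo}.

\begin{lemma}\label{lem: monodromy}
If the $i$-th projection of $Z$ has dimension greater than $e$, then $\mathbf H$ surjects onto the $i$-th factor of $\mathbf G^{m+1}$. If this holds for every $i$ and $\mathbf H\neq\mathbf G^{m+1}$, then a lift of $Z$ satisfies an equation
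\[z_j=\beta\cdot z_i^{s}\]
with $i\neq j$, $\beta\in\mathrm{PGL}_2(F)^+$, and $s\in\operatorname{Aut}(F)$ acting on $\mathbb H^g$ by permuting co-ordinates.
\end{lemma}
\begin{proof}
Let $\mathfrak h\subset\mathfrak{sl}_2(F)$ be a non-zero semisimple Lie subalgebra over $\mathbb Q$. The $F$-span of any simple ideal of $\mathfrak h$ is semisimple and non-zero, hence equal to $\mathfrak{sl}_2(F)$. Distinct simple ideals commute, so $\mathfrak h$ is simple. Let $F'$ be its centroid. Since $\mathfrak{sl}_2(F)$ is a simple factor of $\mathfrak h\otimes_{\mathbb Q}F$, the field $F'$ embeds in $F$ and $\mathfrak h$ is a form of $\mathfrak{sl}_2$ over $F'$. If $\mathfrak h\neq\mathfrak{sl}_2(F)$, its symmetric space therefore has complex dimension at most $[F':\mathbb Q]\leq e$. This proves the first claim.

For the second, $\mathbf G$ is $\mathbb Q$-simple, so the Goursat--Ribet lemma shows that the image of $\mathbf H$ in some pair of factors is the graph of an automorphism of $\mathbf G$. Such an automorphism lies in $\mathrm{PGL}_2(F)\rtimes\operatorname{Aut}(F)$. The corresponding orbit is the graph of the induced map of $\mathbb H^g$, which has the stated form because it is holomorphic.
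\end{proof}

\begin{lemma}\label{lem: CM}
Let $\Sigma\subset S_k$ be irreducible with geometric generic point $\eta$. If $A_\eta$ has an $F$-linear quasi-endomorphism outside $F$, then $\dim\Sigma\leq\sum_{\mathfrak p\mid p}\lfloor f_{\mathfrak p}/2\rfloor$.
\end{lemma}
\begin{proof}
The centralizer of $F$ in $\operatorname{End}^0(A_\eta)$ is semisimple and larger than $F$. It therefore contains a commutative semisimple algebra of dimension $2g$ over $\mathbb Q$. By Grothendieck's theorem \cite{Oort}, $A_\eta$ is isogenous to an abelian variety $A_0$ defined over $k$. Finite subgroups of $A_0$ of order prime to $p$ are defined over $k$. After changing $A_0$, we may thus assume that the isogeny is $\OO$-linear of $p$-power degree.

It follows that $A_\eta$ is determined by a point of the Rapoport--Zink space for $\prod_{\mathfrak p}\operatorname{Res}_{F_{\mathfrak p}/\mathbb Q_p}\mathrm{GL}_2$ attached to $A_0[p^\infty]$. By \cite[Theorem 3.1]{Zhu}, the reduced scheme underlying the factor at $\mathfrak p$ has dimension
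\[\langle\rho,\mu-\nu_b\rangle-\tfrac12\operatorname{def}(b)\leq\langle\rho,\mu\rangle=f_{\mathfrak p}/2.\]
So $A_\eta$ descends to an algebraically closed field of transcendence degree at most $\sum\lfloor f_{\mathfrak p}/2\rfloor$ over $k$. Its endomorphisms, polarization and level structure descend with it.
\end{proof}

\subsection{A foliation containing all correspondences}

In proving Theorem \ref{thm: transverse}, we may replace $R$ by a larger finitely generated subring of $\mathbb C$, by Chevalley's theorem. In particular, we assume that $\OO\otimes R\cong R^g$.

The de Rham cohomology of $A$ then splits into $g$ bundles of rank two. Their projectivizations $\mathbb P_\tau\to S$ carry the Gauss--Manin connection and a section given by the Hodge filtration. Let $P\to S^{m+1}$ be the smooth scheme whose points over $(x_0,\dots,x_m)$ are the families of isomorphisms $\mathbb P_{\tau,x_0}\to\mathbb P_{\tau,x_i}$, for all $\tau$ and all $i\geq1$, that preserve the Hodge points.

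The scheme $P$ lies in the bundle of all such isomorphisms, which has a connection. A horizontal vector over $(v_0,\dots,v_m)$ is tangent to $P$ exactly when the isomorphisms take the Kodaira--Spencer class of $v_0$ to that of each $v_i$. The Kodaira--Spencer map of $S$ is an isomorphism. Hence the horizontal vectors tangent to $P$ form a subbundle $\mathscr F\subset TP$ of rank $g$, which maps isomorphically to the tangent bundle of the zeroth factor.

Over $\mathbb C$, the pullback of $P$ to $(\mathbb H^g)^{m+1}$ is
\[\{(z,\gamma_1,\dots,\gamma_m)\in\mathbb H^g\times G^m:\gamma_iz\in\mathbb H^g\text{ for all }i\},\]
with $z_0=z$ and $z_i=\gamma_iz$. The leaves of $\mathscr F$ are the fibers of $\gamma=(\gamma_1,\dots,\gamma_m)$. We put $\gamma_0=1$.

Let $P_Y$ be the preimage of $Y$ in $P$. Let $\mathcal B\subset P_Y$ be the closed subscheme where $\mathscr F$ fails to surject onto the normal bundle of $Y$. We will use the following case of \cite[Theorem A]{BCFN}.

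\begin{theoremAS}
Let $Q\to X$ be an algebraic principal bundle over a smooth complex variety, with semisimple group $H$ and a flat connection whose monodromy is Zariski dense in $H$. Let $E\subset Q$ be an irreducible subvariety, and let $\Sigma$ be an irreducible analytic subset of the intersection of $E$ with a horizontal leaf. If $\dim E<\dim\Sigma+\dim H$, then the image of $\Sigma$ lies in an irreducible subvariety of $X$ on which the monodromy is not Zariski dense in $H$.
\end{theoremAS}

\begin{lemma}\label{lem: char 0}
Suppose that the leaf of $\mathscr F$ through $b\in\mathcal B(\mathbb C)$ meets $\mathcal B$ in dimension greater than $e$ at $b$. Then $b$ lies over a Hecke correspondence $z_j=\beta z_i$, with $i\neq j$ and $\beta\in\mathrm{PGL}_2(F)^+$.
\end{lemma}
\begin{proof}
The set $\mathcal B(\mathbb C)$ is the critical locus of $\gamma$ restricted to $P_Y$. By Sard's theorem, $\gamma(\mathcal B)$ has measure zero.

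Let $Q\to S_{\mathbb C}^{m+1}$ be the principal $G^{m+1}$-bundle of trivializations of all the $\mathbb P_{\tau,x_i}$. Its monodromy is Zariski dense. It has local co-ordinates $(z_0,\dots,z_m,u_0,\dots,u_m)$, with $u_i\in G$ constant on horizontal leaves. A point of $Q$ determines isomorphisms $\gamma_i=u_iu_0^{-1}$, and this construction is algebraic. Let $\mathcal B'\subset Q$ be the resulting preimage of $\mathcal B$.

The image of $\mathcal B'$ under $u=(u_0,\dots,u_m)$ also has measure zero. Thus on any irreducible component $E$ of $\mathcal B'$, the map $u$ has generic rank less than $\dim G^{m+1}$. Every component of every fiber of $u|_E$ therefore has dimension greater than $\dim E-\dim G^{m+1}$, so Ax--Schanuel applies to it.

The fibers of $u|_{\mathcal B'}$ are copies of the fibers of $\gamma|_{\mathcal B}$. We obtain an irreducible germ $\Sigma$ at $b$ of dimension greater than $e$, contained in a leaf of $\mathscr F$, whose image lies in a subvariety $Z$ with $\mathbf H\neq\mathbf G^{m+1}$. Each $z_i$ is injective on $\Sigma$. By Lemma \ref{lem: monodromy}, we have on $\Sigma$
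\[\gamma_j\gamma_i^{-1}z_i=z_j=\beta\cdot z_i^s.\]
This equation determines $z_i$ from one co-ordinate in each cycle of $s$. If $s\neq1$, there are $[F^s:\mathbb Q]\leq e$ cycles, contradicting $\dim\Sigma>e$. So $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: transverse}]
We first show that the hypothesis of Lemma \ref{lem: char 0} involves only boundedly many derivatives. We cover $\mathcal B$ by finitely many affine open subsets of $P$ and treat them separately. We may assume that on each of them $\mathcal B$ is closed, with ideal $J$, and that the zeroth factor has \'etale co-ordinates. Let $\partial_1,\dots,\partial_g$ be the lifts to $\mathscr F$ of the co-ordinate vector fields. Over $R[1/\nu!]$, define the coherent sheaf
\[\mathcal M_\nu=\mathcal O_P[X_1,\dots,X_g]\Big/\Bigl((X)^{\nu+1},\ \sum_{|\alpha|\leq\nu}\frac{\partial^\alpha\varphi}{\alpha!}X^\alpha\ :\ \varphi\in J\Bigr).\]
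Let $\mathcal B_\nu\subset\mathcal B$ be the closed set where its fiber has dimension at least $\binom{\nu+e+1}{e+1}$.

By Taylor's formula, the fiber of $\mathcal M_\nu$ at $b\in\mathcal B(\mathbb C)$ is $\mathcal O_b/\mathfrak m^{\nu+1}$, where $\mathcal O_b$ is the local ring of the intersection of $\mathcal B$ with the leaf through $b$. For a local ring of dimension $d$, this length is at least $\binom{\nu+d}{d}$ and is $O(\nu^d)$. Hence $\bigcap_\nu\mathcal B_\nu(\mathbb C)$ is exactly the set of points to which Lemma \ref{lem: char 0} applies. By Noetherianity, it equals $\mathcal C(\mathbb C)$, where $\mathcal C=\bigcap_{\nu\leq\nu_0}\mathcal B_\nu$ for some $\nu_0$.

The complex variety $\mathcal C_{\mathbb C}$ is covered by the preimages of countably many Hecke correspondences, and hence by finitely many of them. Each is the image of a variety that carries an isogeny between two of the $m+1$ abelian schemes. Let $D$ be the product of the degrees of these isogenies. We enlarge and localize $R$ so that $\nu_0!$ is invertible and these varieties, isogenies and inclusions spread out. Then at every geometric point of $\mathcal C$, two of the abelian varieties are related by an isogeny of degree dividing $D$.

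Now let $T$ be a $D$-separated correspondence over $k$. Its isogenies are \'etale, so they induce horizontal isomorphisms on de Rham cohomology that preserve the Hodge filtration. They define a map $\iota:T\to P$ whose derivative identifies the tangent bundle of $T$ with $\iota^*\mathscr F$. The non-transverse locus is therefore $\iota^{-1}(\mathcal B)$.

Let $\Sigma$ be a component of this locus with $\dim\Sigma>e$. Since $p>\nu_0$, Taylor's formula still holds to order $\nu_0$. So for $\nu\leq\nu_0$ and $t\in\Sigma(k)$, the fiber of $\mathcal M_\nu$ at $\iota(t)$ is $\mathcal O_{\iota^{-1}(\mathcal B),t}/\mathfrak m^{\nu+1}$. This shows that $\iota(\Sigma)\subset\mathcal C$.

At the geometric generic point of $\Sigma$, we now have two quasi-isogenies $\pi_i^*A\to\pi_j^*A$ for some $i\neq j$. One has degree dividing $D$, so it identifies the Tate lattices at every $\mathfrak l\nmid Dp$. The other comes from $T$ and makes them non-homothetic at some such $\mathfrak l$. Their ratio does not lie in $F$. Lemma \ref{lem: CM}, applied to $\pi_i(\Sigma)$, gives $\dim\Sigma\leq\sigma(p)$.
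\end{proof}

\section{Unlikely intersections in small codimension}\label{sec: main}

Fix $B\geq1$. In this section, $V$ has degree at most $B$ and mild complete intersections are cut out by hypersurfaces of degree at most $B$. We will show that there is a constant $p_0=p_0(S,B)$ such that the following theorems hold for all $p\geq p_0$, with implied constants depending only on $S$ and $B$.

\begin{theorem}\label{thm: main}
Let $W\subset S_{\Fq}$ be a mild complete intersection of codimension $c$. Let $V\subset S_{\Fq}$ be closed and geometrically integral of dimension $a\geq6c+\sigma(p)+2$. Then
\[|\{x\in V(\Fq):I(x)\cap W=\emptyset\}|\ll q^{a-\delta},\qquad\delta=\frac1{640c+80}.\]
\end{theorem}

\begin{theorem}\label{thm: equi}
Let $W$ be as above and suppose that $g\geq6c+\sigma(p)+2$, which holds whenever $g\geq12c+3$. For all but $O(q^{g-\delta})$ points $x\in S(\Fq)$,
\[\left|\frac{q^c\,|I(x)\cap W|}{|I(x)|}-1\right|\leq q^{-\delta}.\]
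\end{theorem}

We record two consequences before giving the proofs.

\begin{corollary}\label{cor: pairs}
If $W$ and $W'$ both satisfy the hypotheses of Theorem \ref{thm: equi} and $q$ is large, then $W(\Fq)\times W'(\Fq)$ contains $\gg q^{\dim W+\dim W'-g/2}$ isogenous pairs.
\end{corollary}
\begin{proof}
Let $c,c'$ be the codimensions. The classes $I$ that satisfy the conclusion of Theorem \ref{thm: equi} for both $W$ and $W'$ contain $\gg q^g$ points in total. There are $O(q^{g/2})$ of them, so $\sum|I|^2\gg q^{3g/2}$ by Cauchy--Schwarz. Each contributes $\gg q^{-c-c'}|I|^2$ pairs.
\end{proof}

\begin{corollary}\label{cor: products}
Let $X\subset S^r_{\Fq}$ be geometrically integral, and let $V_i$ be the closure of its $i$-th projection. Suppose that each pair $(V_i,W_i)$ satisfies the hypotheses of Theorem \ref{thm: main}. Then the points of $X$ isogenous to a point of $W_1\times\dots\times W_r$ are Zariski dense in $X$.
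\end{corollary}
\begin{proof}
On a dense open subset of $X$, each projection has fibers of dimension $\dim X-\dim V_i$. Theorem \ref{thm: main} over $\mathbb F_{q^j}$ then shows that the proportion of $X(\mathbb F_{q^j})$ whose $i$-th co-ordinate is not isogenous to a point of $W_i$ tends to $0$ as $j\to\infty$. Sum over $i$.
\end{proof}

Here $\dim X$ can stay fixed while the codimension of $W_1\times\dots\times W_r$ grows with $r$.

\subsection{Reduction to a single family}\label{sec: family}

The pairs $(V,W)$ of degree at most $B$, with $V$ geometrically integral and $W$ mild, are parametrized by a constructible subset of a scheme of finite type over $R_0$. Strata of positive characteristic are removed by increasing $p_0$. By Noetherian induction, it is enough to fix one pair $(V,W)$ over a finitely generated ring $R\subset\mathbb C$ and to prove the theorems for its fibers at all maps $R\to\Fq$. We may invert finitely many non-zero elements of $R$, and constants may depend on this pair. We may also assume that $R$ is regular, $q$ is large and $a>e$.

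We make the following choices over the fraction field of $R$ and spread them out.
\begin{enumerate}
\item A smooth dense open subset $U\subset V$, with $U=S$ if $V=S$. We also fix a resolution $\varrho:\widetilde V\to\overline V\subset S^*$ that is an isomorphism over $U$, such that $\widetilde V\smallsetminus U$ is a simple normal crossings divisor.
\item A partition of $V$ into smooth locally closed subschemes $V_\alpha$ with the following property. If $y$ lies on an open stratum $E$ of the normal crossings stratification of $\widetilde V$ and $\varrho(y)\in V_\alpha$, then $d\varrho(T_yE)\supset T_{\varrho(y)}V_\alpha$. This exists by generic smoothness and Noetherian induction.
\item A partition of $W$ into its smooth locus $W_0$ and smooth locally closed subschemes $W_\beta$, $\beta\neq0$, of codimension at least $4c+2$ in $W$.
\item An integer $D$ for which Theorem \ref{thm: transverse} holds for all the $V_\alpha\times W_\beta$ and all the $V_\alpha\times W_\beta\times W_{\beta'}$.
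\end{enumerate}

We will repeatedly use one standard fact.

\begin{lemma}\label{lem: tame}
Let $X$ be the complement of a relative normal crossings divisor in a smooth projective $R$-scheme. Let $X'\to X_{R[1/d]}$ be finite \'etale of degree $N$, for some integer $d\geq1$. Then all geometric fibers of $X'$ have the same compactly supported Betti numbers, whose sum is $O_X(N)$.
\end{lemma}
\begin{proof}
The cover is tame along the boundary because $R$ has characteristic zero. Its cohomology sheaves on $\Spec R[1/d]$ are therefore lisse \cite[4.7.1]{Katz}. Over $\mathbb C$, lift a finite cell complex homotopy equivalent to $X(\mathbb C)$ and apply Poincar\'e duality.
\end{proof}

\subsection{Counting points on Hecke translates}

Let $m\in\{1,2\}$. We call a correspondence $T$ over $\Fq$ \emph{admissible} if it is $D$-separated and $\pi_0$ is the reduction of a finite \'etale cover of $S_{R[1/d]}$ for some $d$ prime to $p$. Fix an admissible $T$ of degree $N$ and set
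\[U_T=\pi_0^{-1}(U),\qquad Z_T=\{t\in U_T:\pi_i(t)\in W\text{ for }1\leq i\leq m\}.\]

Let $T^*$ be the normalization of $(S^*)^{m+1}$ in $T$. Since each $\pi_i:T\to S$ is proper, the preimage of $S$ under each extension $\pi_i:T^*\to S^*$ is $T$. Thus $T^*\smallsetminus T$ is finite, and the maps $\pi_i:T^*\to S^*$ are finite.

\begin{lemma}\label{lem: betti}
We have $b_c(U_T)+b_c(Z_T)\ll N$.
\end{lemma}
\begin{proof}
For $U_T$, this is Lemma \ref{lem: tame}. For $Z_T$, recall that the complexity $c(K)$ of a complex on a projective space is the largest total Betti number of its restriction to a generic linear subspace of any dimension. By \cite[\S5]{SFFK}, $c(K\otimes K')\ll c(K)c(K')$, with a constant depending only on the dimension of the projective space.

Let $u$ be the map from $T$ to projective space given by the Segre embedding of $(S^*)^{m+1}$. Take $K=u_!\Ql$, and let $K'$ be the constant sheaf on $U\times W^m$ extended by zero. Then $b_c(Z_T)\leq c(K\otimes K')$, and $c(K')\ll1$ by constructibility over $R$. It remains to show that $b_c(T_j)\ll N$, where $T_j\subset T$ is the preimage of a generic linear subspace of codimension $j\leq g$. For $j=0$, this is again Lemma \ref{lem: tame}.

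For $j\geq1$, the subspace misses the image of $T^*\smallsetminus T$, so $T_j$ is projective. It is smooth by Bertini's theorem, because $u$ is unramified. The isogenies identify the Hodge bundles of the $\pi_i^*A$. Hence $u^*\mathcal O(1)\cong\pi_0^*\mathcal O(m+1)$ on $T$, and also on $T^*$ by normality.

Consider the $j$-tuples of sections of this line bundle whose zero scheme lies in $T$ and is smooth of codimension $j$. They form an open subset of an affine space, over which the zero schemes form a smooth proper family. This family contains $T_j$. It also contains $\pi_0^{-1}(S_j)$, where $S_j\subset S$ is a smooth projective intersection of $j$ hypersurfaces of degree $m+1$, which we fix over $R$. So $b_c(T_j)=b_c(\pi_0^{-1}(S_j))\ll N$ by Lemma \ref{lem: tame}.
\end{proof}

Next, we compare the number of points on $Z_T$ and on $U_T$. We will not need an asymptotic formula for either number.

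\begin{lemma}\label{lem: count}
We have $q^{mc}\,|Z_T(\Fq)|=|U_T(\Fq)|+O(Nq^{a-2c-1/2})$.
\end{lemma}
\begin{proof}
Put $r=mc$ and $b=a-r-4c-2$. Our hypothesis on $a$ gives $b\geq\sigma(p)$. Let $X=\pi_0^{-1}(\overline V)\subset T^*$. Pulling back the equations of $W$ along $\pi_1,\dots,\pi_m$ gives sections $s_1,\dots,s_r$ of ample line bundles on $X$. Let $i:Z\to X$ be their zero scheme, so that $Z_T=Z\cap U_T$. Let $K$ be the constant sheaf on $U_T$, extended by zero to $X$.

Let $\Sigma\subset Z$ be the closure of the union of the following sets:
\begin{itemize}
\item the finite set $Z\smallsetminus T$;
\item the points where $T$ meets some $V_\alpha\times W_{\beta_1}\times\dots\times W_{\beta_m}$ non-transversally;
\item the points where $T$ meets such a product transversally and some $\beta_j\neq0$.
\end{itemize}
The second set has dimension at most $\sigma(p)$ by Theorem \ref{thm: transverse}, and the third has dimension at most $a-r-(4c+2)$. So $\dim\Sigma\leq b$. At a point of $Z\smallsetminus\Sigma$ over $V_\alpha$, the differentials $ds_1,\dots,ds_r$ are independent on $\pi_0^{-1}(V_\alpha)$. In particular, $\dim Z\leq a-r$.

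Cup product with the localized first Chern classes of the $s_j$ gives a map
\[\theta:i^*K(-r)[-2r]\longrightarrow i^!K,\]
defined over $\Fq$. We claim that $\theta$ is an isomorphism outside $\Sigma$. Over $T$, the sheaf $K$ is the derived pushforward from $\widetilde V\times_{S^*}T$ of the extension by zero of the constant sheaf on $U_T$. By proper base change, we may check the claim there. By our choice of the $V_\alpha$, at any point over $Z\smallsetminus\Sigma$ the $s_j$ and the equations of the boundary components are part of a system of \'etale co-ordinates. Locally, the sheaf is then pulled back along $\mathbb A^r\times\mathbb A^{a-r}\to\mathbb A^{a-r}$ and the zero scheme is $0\times\mathbb A^{a-r}$. The claim follows from relative purity.

We now bound the cone $Q$ of $\theta$ in the perverse $t$-structure. We have $K\in{}^pD^{\leq a}$. The map $i$ is a composite of $r$ closed immersions, each cut out by one section of a line bundle, so $i^!K\in{}^pD^{\leq a+r}$ by \cite[4.1.10]{BBD}. Since $\dim Z\leq a-r$, the same bound holds for $i^*K[-2r]$, and hence for $Q$. As $Q$ is supported on $\Sigma$, it follows that $H^j(Z,Q)=0$ for $j>a+r+b$.

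On the other hand, $X\smallsetminus Z$ is a union of $r$ affine open sets. Artin's vanishing theorem gives $H^j(X\smallsetminus Z,K)=0$ for $j\geq a+r$. Therefore both maps in
\[H_c^{j-2r}(Z_T)(-r)\xrightarrow{\ \theta\ }H^j(Z,i^!K)\longrightarrow H^j(X,K)=H^j_c(U_T)\]
are isomorphisms for $j>a+r+b+1=2a-4c-1$. In the remaining degrees, Frobenius has eigenvalues of absolute value at most $q^{a-2c-1/2}$ on both outer groups \cite{Del}. The trace formula and Lemma \ref{lem: betti} complete the proof.
\end{proof}

\subsection{Proof that almost all points can be moved into $W$}

Let $\lambda\in\OO$ be totally positive, congruent to $1$ modulo $n$, and such that $(\lambda)$ is squarefree. Over $R[1/\Nm\lambda]$, let $T_\lambda$ classify pairs $(x,C)$, where $C\subset A_x[\lambda]$ is an $\OO$-submodule locally isomorphic to $\OO/\lambda$. Then $\lambda$ times the polarization descends to a $\mathfrak c$-polarization of $A_x/C$. The level structure descends as well, with the same Weil pairing because $\lambda\equiv1\pmod n$. We obtain maps $\pi_0(x,C)=x$ and $\pi_1(x,C)=A_x/C$ to $S$. They are exchanged by the involution
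\begin{equation}\label{eq: involution}
(A_x,C)\longmapsto(A_x/C,\ A_x[\lambda]/C),
\end{equation}
and both are finite \'etale of degree $\prod_{\mathfrak l\mid\lambda}(\Nm\mathfrak l+1)$.

For $\lambda$ prime to $p$ and $x\in S(\Fq)$, let $r_\lambda(x)$ be the number of $\Fq$-points in $\pi_0^{-1}(x)$. It is multiplicative in $\lambda$. If $(\lambda)$ is prime, it counts the lines in $A_x[\lambda]$ fixed by Frobenius, so it lies in $\{0,1,2,\Nm\lambda+1\}$. It lies in $\{0,2\}$ exactly when $\lambda\nmid a_x^2-4q$, and in that case it depends only on $a_x$.

We choose the parameters
\[\kappa=16c+2,\qquad z=q^{1/16},\qquad h=\lfloor zq^{-\delta}\rfloor.\]
Since $\delta=1/(40\kappa)$, we have
\begin{equation}\label{eq: sizes}
z^\kappa=q^{c+1/8},\qquad h^\kappa\asymp q^{c+1/10}.
\end{equation}
By the prime ideal theorem in narrow ray classes, there are $\gg z/\log z$ primes of norm in $[z,2z]$ that have a generator as above and do not divide $Dp$. Choose $\kappa h+1$ distinct such primes, with one such generator for each. Call one generator $\lambda_0$, and divide the rest into sets $\Lambda_1,\dots,\Lambda_\kappa$ of size $h$. Let $\Lambda=\Lambda_1\cdots\Lambda_\kappa$ be the set of $h^\kappa$ products, and put
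\[\rho_i(x)=\sum_{\lambda\in\Lambda_i}r_\lambda(x),\qquad \rho(x)=\sum_{\lambda\in\Lambda}r_\lambda(x)=\prod_{i=1}^\kappa\rho_i(x).\]

We call $x\in U(\Fq)$ \emph{typical} if $r_\lambda(x)\in\{0,2\}$ for all $\kappa h+1$ chosen primes and $\rho_i(x)\geq h/2$ for all $i$. A typical point has $\rho(x)\gg q^{c+1/10}$ rational neighbours.

\begin{lemma}\label{lem: typical}
All but $O(q^{a-\delta})$ points of $U(\Fq)$ are typical.
\end{lemma}
\begin{proof}
Since $a>e$, Lemma \ref{lem: monodromy} shows that the monodromy group of $U(\mathbb C)$ is Zariski dense in $\operatorname{Res}_{F/\mathbb Q}\mathrm{SL}_2$. By strong approximation \cite{Nori}, it surjects onto $\mathrm{SL}_2(\OO/\lambda\lambda')$ for any two distinct chosen primes, once $q$ is large.

Consider the covers of $U$ that classify a line in $A[\lambda]$, two distinct lines in $A[\lambda]$, or a line in each of $A[\lambda]$ and $A[\lambda']$. They are geometrically connected over $\mathbb C$, and hence over $\Fq$ by Lemma \ref{lem: tame}. Likewise, the cover that classifies three distinct lines has at most two geometric components. Each of these covers has degree $O(z^3)$. By Lemma \ref{lem: tame} and the trace formula, its point count has error $O(z^3q^{a-1/2})=O(q^az^{-5})$. Summing over $U(\Fq)$, we obtain
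\begin{gather*}
\sum r_\lambda(r_\lambda-1)(r_\lambda-2)\ll q^a,\qquad \sum r_\lambda(r_\lambda-2)\ll q^az^{-5},\\
\sum(r_\lambda-1)^2\ll q^a,\qquad\sum(r_\lambda-1)(r_{\lambda'}-1)\ll q^az^{-5}.
\end{gather*}

The first estimate shows that $r_\lambda=\Nm\lambda+1$ at $O(q^az^{-3})$ points. The second then shows that $r_\lambda=1$ at $O(q^a/z)$ points. Over all the chosen primes, this excludes $O(hq^a/z)=O(q^{a-\delta})$ points. The last two estimates give $\sum(\rho_i-h)^2\ll hq^a$, so $\rho_i<h/2$ at only $O(q^a/h)=O(q^{a-\delta})$ points.
\end{proof}

Define functions on $S(\Fq)$ by
\[f=q^c\mathbf 1_W-1,\qquad\Phi(x)=\sum_{\lambda\in\Lambda}\ \sum_{\substack{t\in T_\lambda(\Fq)\\ \pi_0(t)=x}}f(\pi_1(t)),\qquad w(x)=1-\frac{r_{\lambda_0}(x)}{\Nm\lambda_0+1}.\]
The sum $\Phi(x)$ has $\rho(x)$ terms. The weight $w$ takes values in $[0,1]$ and is at least $1/2$ at typical points. Its purpose is to remove the points with scalar Frobenius, which have too many rational neighbours.

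\begin{lemma}\label{lem: variance}
We have $\displaystyle\sum_{x\in U(\Fq)}w(x)\Phi(x)^2\ll q^{a+2c+1/8}$.
\end{lemma}
\begin{proof}
We first claim that for any admissible $T$ of degree $N$,
\begin{equation}\label{eq: cancel}
\sum_{t\in U_T(\Fq)}w(\pi_0(t))\prod_{i=1}^mf(\pi_i(t))\ll Nq^{a-2c-1/2}.
\end{equation}
Without the weight, expand the product. Apply Lemma \ref{lem: count} to $T$ and, if $m=2$, to the correspondences obtained by forgetting $\pi_1$ or $\pi_2$. The terms $|U_T(\Fq)|$ cancel. To insert the factor $r_{\lambda_0}(\pi_0(t))$, replace $T$ by $T\times_ST_{\lambda_0}$. This is admissible of degree $(\Nm\lambda_0+1)N$, and \eqref{eq: cancel} follows.

Now expand $\Phi(x)^2$ as a sum over pairs of neighbours. For $\lambda,\lambda'\in\Lambda$, the pairs of distinct subgroups are parametrized by $T_\lambda\times_ST_{\lambda'}$, with the diagonal removed if $\lambda=\lambda'$. This is a correspondence with $m=2$ and degree $O(z^{2\kappa})$.

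It is $D$-separated. Indeed, the zeroth lattice is not homothetic to the first at primes dividing $\lambda$, nor to the second at primes dividing $\lambda'$. The first and second lattices are not homothetic at any prime where the two subgroups differ. By \eqref{eq: cancel} and \eqref{eq: sizes}, these pairs contribute
\[\ll h^{2\kappa}z^{2\kappa}q^{a-2c-1/2}\ll q^{a+2c-1/20}.\]

For the diagonal terms, we use the identity $f^2=(q^c-2)f+(q^c-1)$. By \eqref{eq: cancel} with $m=1$, they contribute
\[\ll q^ch^\kappa z^\kappa q^{a-2c-1/2}+q^c\sum_{x\in U(\Fq)}w(x)\rho(x).\]
The first term is $O(q^{a+c})$.

For the second, suppose that $w(x)>0$. Then Frobenius does not lie in $\OO$. As it is semisimple, $a_x^2-4q\neq0$. This element has norm at most $(4q)^g$ in absolute value, so it is divisible by only $O(1)$ primes of norm at least $z$. At every other chosen prime, $r_\lambda(x)\leq2$. Thus $\rho_i(x)\ll z$ and $\rho(x)\ll z^\kappa$. The second term is therefore $O(q^{a+c}z^\kappa)=O(q^{a+2c+1/8})$.
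\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
At a typical point, $w\geq1/2$ and $\rho^2\gg q^{2c+1/5}$. Lemma \ref{lem: variance} gives
\begin{equation}\label{eq: final}
\sum_{x\text{ typical}}\Bigl(\frac{\Phi(x)}{\rho(x)}\Bigr)^2\ll q^{a-3/40}.
\end{equation}
Every neighbour of $x$ lies in $I(x)$. So if $I(x)\cap W=\emptyset$, then $\Phi(x)=-\rho(x)$, and this happens for $O(q^{a-3/40})$ typical points. By Lemma \ref{lem: typical}, there are $O(q^{a-\delta})$ other points in $U(\Fq)$. Finally, $V\smallsetminus U$ has $O(q^{a-1})$ rational points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: equi}]
Take $U=V=S$. Whether $x$ is typical depends only on $a_x$, and $\rho$ is constant on each isogeny class $I$ of typical points. By \eqref{eq: involution}, each $y\in I$ has exactly $r_\lambda(y)$ rational preimages under $\pi_1:T_\lambda\to S$, and $\pi_0$ maps all of them into $I$. Hence
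\[\frac1{|I|}\sum_{x\in I}\frac{\Phi(x)}{\rho(x)}=\frac1{|I|}\sum_{y\in I}f(y)=\frac{q^c\,|I\cap W|}{|I|}-1.\]
By Cauchy--Schwarz and \eqref{eq: final},
\[\sum_{I\text{ typical}}|I|\left(\frac{q^c\,|I\cap W|}{|I|}-1\right)^2\ll q^{g-3/40}.\]
The typical classes for which the stated inequality fails therefore contain $O(q^{g-3/40+2\delta})=O(q^{g-\delta})$ points. Lemma \ref{lem: typical} accounts for the remaining classes.
\end{proof}

\end{document}
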